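\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\ci}{\mathrel{\perp\mspace{-10mu}\perp}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\po}{po}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\skel}{skel}

\title{A Short Proof of the Sparsest Poset Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of recovering a causal graph with latent confounders by searching over partial orders. The \emph{Sparsest Poset} theorem of Bernstein, Saeed, Squires and Uhler states that, under restricted faithfulness, any poset whose associated graph has the fewest edges yields the true Markov equivalence class. The original proof first argues that every poset yields an independence map (IMAP). We give a shorter proof that analyzes the optimal poset directly and rests on a single shortest-walk argument. It does not use the equivalence of the pairwise and global Markov properties, and it assumes nothing beyond restricted faithfulness. We also show that the IMAP claim can fail under this assumption, so the shorter proof closes a gap as well.
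\end{abstract}

\section{INTRODUCTION}

Causal discovery from observational data must usually allow for common causes that were never measured. The conditional independences among the measured variables are then described by a \emph{maximal ancestral graph} \citep{rs02}, and the goal is to find this graph up to Markov equivalence.

The classical method for this task is the constraint-based FCI algorithm \citep{sgs00}. \citet{bssu20} proposed an ordering-based alternative. They attach a graph $G_\pi$ to each partial order (\emph{poset}) $\pi$ on the variables. Their main theorem says that every sparsest $G_\pi$ is Markov equivalent to the true graph, under a condition weaker than faithfulness. Their proof, the only one we know of, goes through four lemmas, two propositions and an auxiliary theorem. It also invokes the theorem of \citet{sl14} on pairwise and global Markov properties.

In this paper, we prove the same theorem from one standard lemma and one proposition. The key idea is that an optimal poset leads to a single order from which the relevant colliders of \emph{both} the true graph and the learned graph can be read off. Our contributions are the following:
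\begin{itemize}
\item We show by a shortest-walk argument that an order which predicts these colliders also predicts certain $m$-separations (Proposition~\ref{prop:walk}).
\item We deduce the Sparsest Poset theorem in its stated generality (Theorem~\ref{thm:main}). The only results quoted are three background facts on ancestral graphs, all of which the original proof also uses.
\item We show that the main intermediate claim of the original proof can fail under the hypotheses of the theorem (Example~\ref{ex:imap}).
\end{itemize}

\section{PRELIMINARIES AND RELATED WORK}

This section fixes notation and lists the known results that we use; see Appendix~\ref{app:graph} for conventions on paths and walks.

\subsection{Directed Maximal Ancestral Graphs}

Our graphs have a finite vertex set $V$, no loops, and at most one edge, directed ($\to$) or bidirected ($\leftrightarrow$), between any two vertices. We write $|G|$ for the number of edges of $G$ and $\skel(G)$ for its set of adjacent pairs. The set of ancestors of $i$ or $j$, including $i$ and $j$ themselves, is $\an_G(i,j)$. A graph is a \emph{directed ancestral graph} if no edge has an arrowhead at an ancestor of its other endpoint.

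A path between $i$ and $j$ is \emph{$m$-connecting} given $S\subseteq V\setminus\{i,j\}$ if its non-colliders lie outside $S$ and each of its colliders is an ancestor of a vertex in $S$. If there is no such path, then $i$ and $j$ are \emph{$m$-separated} given $S$, written $i\ci_G j\mid S$. Two sets are $m$-separated if each vertex of one is $m$-separated from each vertex of the other. A directed ancestral graph is \emph{maximal}, or a \emph{DMAG}, if each non-adjacent pair is $m$-separated given some set. We use two facts from \citet[Theorems 5.1 and 4.2]{rs02}.
\begin{itemize}
\item[(F1)] Every directed ancestral graph $G$ is a subgraph of a unique DMAG $\overline G$ on $V$ with the same $m$-separations. In particular, $\overline G=G$ if $G$ is maximal.
\item[(F2)] If $i$ and $j$ are non-adjacent in a DMAG $G$, then $i\ci_G j\mid \an_G(i,j)\setminus\{i,j\}$.
\end{itemize}

\subsection{Markov Properties of DMAGs}

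Let $\bbP$ be the distribution of a random vector $(X_i)_{i\in V}$. It is \emph{Markov} to $G$, and $G$ is an \emph{IMAP} of $\bbP$, if $A\ci_G B\mid S$ always implies $X_A\ci X_B\mid X_S$. It is \emph{faithful} to $G$ if the converse also holds. Graphs with the same $m$-separations are \emph{Markov equivalent}.

Call a path $\langle i,\dots,k,j\rangle$ with at least three vertices a \emph{test path for $k$} if $i$ and $j$ are non-adjacent and every vertex strictly between $i$ and $k$ is a collider on the path and a parent of $j$. The test paths with three vertices are the \emph{unshielded triples}, and the longer ones are the \emph{discriminating paths}. In these terms, the criterion of \citet{sr96} reads as follows.
\begin{itemize}
\item[(F3)] Two DMAGs are Markov equivalent if and only if they have the same skeleton and, on every path that is a test path for a vertex $k$ in both graphs, $k$ is a collider in both or in neither.
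\end{itemize}
The next lemma is standard; see \citet[Section 3.4]{ars09}.

\begin{lemma}\label{lem:test}
Let $\langle i,\dots,k,j\rangle$ be a test path in $G$ and suppose that $i\ci_G j\mid S$. Then $k$ is a non-collider on this path if and only if $k\in S$.
\end{lemma}

\begin{proof}
All vertices strictly between $i$ and $k$ lie in $S$: if $c$ were the first one outside $S$, then the path from $i$ to $c$ followed by $c\to j$ would be $m$-connecting. The test path must therefore be blocked at $k$. This forces $k\in S$ if $k$ is a non-collider, and $k\notin S$ if it is a collider.
\end{proof}

\subsection{Ordering-Based Causal Structure Discovery}

Without latent confounders, \citet{ru18} recover the true equivalence class by minimizing an edge count over permutations. \citet{bssu20} extend this to DMAGs in three stages: every $G_\pi$ is a minimal IMAP (their Proposition~1), the true graph is some $G_\pi$ (their Proposition~2), and every sparsest IMAP is equivalent to the true graph (their Theorem~1). We keep, in condensed form, the edge count and the comparison of colliders behind the last two stages.

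From the first stage we need only the identity in their Lemma~3, and only for an optimal poset. We prove it by a different argument, since theirs infers an $m$-separation from a conditional independence for an arbitrary pair of vertices, which restricted faithfulness does not allow.

Our argument draws on known techniques. Describing separation by walks follows \citet{koster02}. Finding discriminating paths inside connecting paths that cannot be shortened goes back to \citet{sr96} and \citet{ars09}. The second case in the proof of Proposition~\ref{prop:walk} is a variant of the sufficiency half of the characterization of removable vertices by \citet[Theorem~1]{amgk21}. Removable vertices were used by \citet{mkek23} to obtain a different edge-minimization principle, over total orders and under faithfulness.

\section{SPARSEST POSET}

We first recall the assumption and the construction of \citet{bssu20}. We then state the one proposition that we need and prove the theorem.

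\subsection{Restricted Faithfulness}

\begin{defn}[\citealp{bssu20}]
A distribution $\bbP$ is \emph{restricted-faithful} to a DMAG $G$ if it is Markov to $G$ and the implication
\[
X_i\ci X_j\mid X_S\ \Longrightarrow\ i\ci_G j\mid S
\qquad\text{for all }S\subseteq V\setminus\{i,j\}
\]
holds whenever, in $G$, the vertices $i$ and $j$
\begin{enumerate}
\item are adjacent (\emph{adjacency-faithfulness}),
\item have a common neighbor (\emph{orientation-faithfulness}), or
\item are the ends of a discriminating path (\emph{discriminating-faithfulness}).
\end{enumerate}
\end{defn}

Thus adjacent variables are never conditionally independent, and for the ends of a test path, conditional independence is the same as $m$-separation.

\subsection{Sparsest Poset}

Let $\cP(V)$ be the set of posets on $V$. For $\pi\in\cP(V)$, put
\[
\pre_\pi(i,j)=\{x\in V: x\le_\pi i\text{ or }x\le_\pi j\},
\qquad
\pre^*_\pi(i,j)=\pre_\pi(i,j)\setminus\{i,j\}.
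\]
A set $A$ is a \emph{down-set} of $\pi$ if $x\le_\pi y$ and $y\in A$ imply $x\in A$. For a directed ancestral graph $G$, let $\po(G)$ be the poset in which $i\le j$ means that $i$ is an ancestor of $j$.

\begin{defn}[\citealp{bssu20}]
Fix $\bbP$. In the directed ancestral graph $AG(\pi)$, distinct vertices $i$ and $j$ are adjacent unless $X_i\ci X_j\mid X_{\pre^*_\pi(i,j)}$. The edge is $i\to j$ if $i<_\pi j$, and it is $i\leftrightarrow j$ if $i$ and $j$ are incomparable. The graph associated with $\pi$ is
\[
G_\pi=\overline{AG(\po(AG(\pi)))}.
\]
\end{defn}

Note that every relation of $\po(AG(\pi))$ is a relation of $\pi$.

The following example is not needed for the proof, but it explains why we do not try to show that every $G_\pi$ is an IMAP. The passage from pairwise to global Markov properties in \citet{sl14} assumes the intersection and composition axioms, which are not among the hypotheses here.

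\begin{example}\label{ex:imap}
Let $G^*$ be $1\to2\to3\to4\leftarrow5$. Take three independent finite-valued random vectors: $Y$ faithful to $G^*$ with $1\to2$ deleted, $Y'$ faithful to $G^*$ with $3\to4$ deleted (both exist by \citealp{meek95}), and $Z=(u,u,u,u\oplus w,w)$, where $u$ and $w$ are independent fair bits. Let $X_v=(Y_v,Y'_v,Z_v)$. A conditional independence holds for $X$ exactly when it holds for each of $Y$, $Y'$ and $Z$, so $X$ is Markov to $G^*$. There are no discriminating paths, and every $m$-connection between vertices at distance at most two survives one of the two deletions. Hence $X$ is restricted-faithful to $G^*$.

Let $\pi$ be the poset in which no two distinct vertices are comparable. Then $G_\pi$ is the bidirected graph of marginal dependences. Since $X_1\ci X_4$ and $X_1\ci X_5$, it $m$-separates $1$ from $\{4,5\}$ given $\emptyset$. But $Z_1=Z_4\oplus Z_5$, so $G_\pi$ is not an IMAP.
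\end{example}

We work instead with a purely combinatorial relation between posets and graphs.

\begin{defn}
A poset $\sigma$ \emph{fits} a directed ancestral graph $G$ if, on every test path $\langle i,\dots,k,j\rangle$ of $G$,
\begin{equation}\label{eq:fit}
k\text{ is a non-collider}\iff k\in\pre_\sigma(i,j).
\end{equation}
\end{defn}

A poset that fits $G$ need not respect the directions of the edges of $G$. It nevertheless yields $m$-separations, by the next proposition, whose proof is in Appendix~\ref{app:walk}.

\begin{prop}\label{prop:walk}
Let $\sigma$ fit a directed ancestral graph $G$, let $A$ be a down-set of $\sigma$, and let $a,b\in A$ be distinct and non-adjacent. If every neighbor $x$ of $b$ in $A$ satisfies $x<_\sigma b$, then $a\ci_G b\mid A\setminus\{a,b\}$.
\end{prop}

We can now prove Theorem~2 of \citet{bssu20}.

\begin{thm}[Sparsest Poset]\label{thm:main}
Suppose that $\bbP$ is restricted-faithful to a DMAG $G^*$ and that $\tau$ minimizes $|G_\pi|$ over $\pi\in\cP(V)$. Then $G_\tau$ and $G^*$ are Markov equivalent.
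\end{thm}

\begin{proof}
Put $H=AG(\tau)$, $\sigma=\po(H)$ and $K=AG(\sigma)$, so that $G_\tau=\overline K$.

\smallskip
\emph{Step 1: $G_\tau=K$ and $\skel(K)=\skel(G^*)$.}
By adjacency-faithfulness, every $AG(\pi)$ has all the adjacencies of $G^*$. For $\pi=\po(G^*)$ it has no others, by (F2) and the Markov property, and its edges are oriented as in $G^*$. For this $\pi$ we get $AG(\pi)=G^*$ and hence $G_\pi=G^*$. Therefore $|G^*|\le|K|\le|\overline K|\le|G^*|$, and both claims follow.

\smallskip
\emph{Step 2: $\sigma$ fits $G^*$.}
The ends $i,j$ of a test path of $G^*$ are non-adjacent in $K$, that is, $X_i\ci X_j\mid X_{\pre^*_\sigma(i,j)}$. Restricted faithfulness turns this into an $m$-separation in $G^*$, and Lemma~\ref{lem:test} gives \eqref{eq:fit}.

\smallskip
\emph{Step 3: $\sigma=\po(K)$.}
Every relation of $\po(K)$ holds in $\sigma$, so it suffices to show that each edge $a\to b$ of $H$ is an edge of $K$. The set $A=\pre_\tau(a,b)=\{x:x\le_\tau b\}$ is a down-set of $\tau$, hence of $\sigma$. Any $x\in A$ that is adjacent to $b$ in $G^*$ is a parent of $b$ in $H$, so $x<_\sigma b$. If $a$ and $b$ were non-adjacent in $G^*$, then Proposition~\ref{prop:walk} and the Markov property would give $X_a\ci X_b\mid X_{A\setminus\{a,b\}}$, contradicting $a\to b$ in $H$. So they are adjacent in $G^*$ and thus in $K$, where the edge is $a\to b$ because $a<_\sigma b$.

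\smallskip
\emph{Step 4: conclusion.}
Since $K$ is a DMAG and $\sigma=\po(K)$, Lemma~\ref{lem:test} and (F2) show that $\sigma$ fits $K$. On a test path for $k$ common to $K$ and $G^*$, the same condition \eqref{eq:fit} thus decides in both graphs whether $k$ is a collider. By (F3), $K$ and $G^*$ are Markov equivalent.
\end{proof}

\section{DISCUSSION}

We proved the Sparsest Poset theorem by exhibiting one poset that fits both the true graph and the learned graph. The proof uses no axioms of conditional independence other than symmetry. It also contains the sparsest-IMAP theorem of \citet[Theorem~1]{bssu20}. Indeed, let $K$ be sparsest among the DMAGs that are IMAPs of $\bbP$, and put $\sigma=\po(K)$. By (F2), each non-adjacent pair $i,j$ of $K$ satisfies $X_i\ci X_j\mid X_{\pre^*_\sigma(i,j)}$. Adjacency-faithfulness and sparsity then give $\skel(K)=\skel(G^*)$, and Steps~2 and~4 apply unchanged.

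If $\bbP$ satisfies the intersection axiom, for instance if it has a positive density \citep{lauritzen96}, then even Proposition~\ref{prop:walk} can be skipped. In Step~3, put $T=\pre^*_\tau(a,b)\cup\{a\}$ and $B=\pre^*_\sigma(a,b)\cup\{a\}\subseteq T$. No $x\in T\setminus B$ is a parent of $b$ in $H$, so $X_b\ci X_x\mid X_{T\setminus\{x\}}$ for each such $x$, and intersection gives $X_b\ci X_{T\setminus B}\mid X_B$. If $a\to b$ were missing from $K$, we would also have $X_b\ci X_a\mid X_{B\setminus\{a\}}$. Contraction and weak union would then give $X_b\ci X_a\mid X_{T\setminus\{a\}}$, contradicting $a\to b$ in $H$.

Our argument concerns global minimizers. It does not address the conjecture of \citet{bssu20} that their greedy search always reaches one.

\section*{APPENDIX}
\appendix

\section{Graph Theory}\label{app:graph}

A \emph{walk} is a sequence of vertices in which consecutive vertices are adjacent, and a \emph{path} is a walk without repeated vertices. An inner vertex of a walk is a \emph{collider} if the edges before and after it both have an arrowhead at it, and a \emph{non-collider} otherwise. The two ends are neither. When a vertex is repeated, these terms apply to each occurrence separately.

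\section{Proof of Proposition~\ref{prop:walk}}\label{app:walk}

\begin{proof}
Call a walk from $a$ to $b$ \emph{open} if its colliders lie in $A$ and its non-colliders lie outside $A$. Suppose that some path $m$-connects $a$ and $b$ given $A\setminus\{a,b\}$. Replace each of its colliders $c\notin A$ by the detour $c\to\dots\to s\leftarrow\dots\leftarrow c$ along a shortest directed path from $c$ to $A$. The result is an open walk.

Let $W$ be a shortest open walk. No vertex of $A$ occurs twice on $W$, since cutting out the part between two occurrences would leave an open walk. We find a test path in $W$ that violates \eqref{eq:fit}.

\smallskip
\emph{Case 1: $W$ stays in $A$.}
Then $W$ is a path whose inner vertices are all colliders. Let $k$ be the vertex before $b$, and let $i$ be the last vertex before $k$ that is not adjacent to $b$; it exists because $a$ is not adjacent to $b$. Each $c$ strictly between $i$ and $k$ is adjacent to $b$, and the edge is $c\to b$, since an edge with an arrowhead at $c$ would shorten $W$. Thus $\langle i,\dots,k,b\rangle$ is a test path on which $k$ is a collider. But $k<_\sigma b$ by hypothesis, contradicting \eqref{eq:fit}.

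\smallskip
\emph{Case 2: $W$ leaves $A$.}
Let $k$ be $\sigma$-maximal among the vertices of $W$ outside $A$. Since $A$ is a down-set, no vertex of $W$ lies strictly above $k$. Fix an occurrence of $k$. It is a non-collider, so its two neighbors on $W$ can be named $h$ and $j$ with $k\to j$. We may assume that $j$ is not a parent of $h$: if $k\to j\to h$, then $k\to h$ because $G$ is ancestral, and we exchange the two names.

Move along $W$ away from $k$, starting at $h$, and stop at the first vertex $i$ that is not both a collider on $W$ and a parent of $j$. This happens at an end of $W$ at the latest. Let $Q=\langle i,\dots,k,j\rangle$ be the resulting stretch of $W$, and let $c$ be its second vertex, possibly $k$. Note that $c\to j$. We rule out three possibilities.
\begin{itemize}
\item Suppose that $j\to i$. Then $i\ne h$, so $c$ is a collider on $W$. The edge between $i$ and $c$ thus has an arrowhead at $c$, although $c\to j\to i$. This is impossible in an ancestral graph.
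\item Suppose that $i\to j$. By its choice, $i$ is then not a collider on $W$. Replacing $Q$ by the edge $i\to j$ preserves this and keeps the arrowhead at $j$, so it gives a shorter open walk.
\item Suppose that $i\leftrightarrow j$ or $i=j$. Since $c\to j$, we cannot have $i\to c$, so $Q$ has arrowheads at both ends. If $i\leftrightarrow j$, replace $Q$ by this edge. If $i=j$, then this vertex occurs twice and so lies outside $A$. Both occurrences are therefore non-colliders, with tails on the edges outside $Q$, and we cut $Q$ out. Either way we obtain a shorter open walk.
\end{itemize}
Hence $i$ and $j$ are distinct and non-adjacent, and in particular $i\ne k$. The vertices of $Q$ strictly between $i$ and $k$ lie in $A$ and so occur only once. Thus $Q$ is a test path on which $k$ is a non-collider. By \eqref{eq:fit}, $k<_\sigma i$ or $k<_\sigma j$, contradicting the choice of $k$.
\end{proof}

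\end{document}
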